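\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=8.5in,textwidth=6.7in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Const}{\mathrm{Const}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Distributions of arbitrary hook statistics]{Distributions of arbitrary hook statistics on partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many invariants of a partition are obtained by summing a function of the arm and leg lengths over its cells. Examples include hook counts, Dyson's rank, and the homological degrees attached to Hilbert schemes of points. For every such statistic $S$ with values in $\R/\Z$, we prove that the average of $e^{2\pi iS}$ over the partitions of $n$ is $\gamma e^{2\pi i\theta n}+o(1)$, and we classify the statistics with $\gamma\neq0$. This determines the limiting distribution of every integer-valued statistic of this kind to every modulus. For functions of the hook length we also prove an error bound which is uniform in the function. As applications, the number of prime hook lengths is equidistributed with a power saving in $p(n)$, and the character degrees of the symmetric groups obey Benford's law.
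\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\lambda=(\lambda_0\geq\lambda_1\geq\cdots)$ be a partition of $n$, written $\lambda\vdash n$, and let $\lambda'$ be its conjugate. We number rows and columns from $0$, and we identify $\lambda$ with its set of {\it cells} $\{(i,j)\in\N_0^2:j<\lambda_i\}$. The cell $(i,j)$ has {\it arm length} $a:=\lambda_i-j-1$, {\it leg length} $l:=\lambda'_j-i-1$, and {\it hook length} $h:=a+l+1$. Any function $f$ from $\N_0^2$ to an abelian group defines a statistic
\[
S_f(\lambda):=\sum_{c\in\lambda}f\big(a(c),l(c)\big).
\]
The indicator of $a=0$ gives the number of parts, and $f=1_{l=0}-1_{a=0}$ gives Dyson's rank. The indicator of $t\mid h$ gives the number of {\it $t$-hooks}. For integer-valued $f$, put
\[
p_f(r,b;n):=\#\{\lambda\vdash n\ :\ S_f(\lambda)\equiv r\pmod b\}.
\]
We ask how the $p(n)$ partitions of $n$ are shared among these $b$ classes as $n\to\infty$.

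The known answers are of two kinds. Craig and Pun \cite{CP} found that the parity of the number of $t$-hooks is equidistributed for even $t$, but not for odd $t$. Bringmann, Craig, Males, and Ono \cite{BCMO} posed the general question as an analogue of Dirichlet's theorem on primes. They showed that $t$-hook counts are biased modulo odd primes $b\nmid t$, by an amount given by Gauss sums. In contrast, they proved equidistribution for the even Betti numbers of the Hilbert scheme $(\C^2)^{[n]}$ and of its quasihomogeneous fixed loci. Cesana, Craig, and Males \cite{CCM} gave an analytic criterion for equidistribution which covers further statistics, and Males \cite{Males} treated hooks of one fixed length. Limit laws for hook counts were obtained by Griffin, Ono, and Tsai \cite{GOT}.

These works start from explicit generating functions, such as Han's products \cite{Han}. No such formula is available for a general $f$, for instance when $S_f$ counts the prime hook lengths. Here we settle the question for all $f$, without using generating functions.

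Let $\T:=\R/\Z$ and $e(x):=e^{2\pi ix}$. For $f:\N_0^2\to\T$, define the mean value
\[
M_f(n):=\frac1{p(n)}\sum_{\lambda\vdash n}e\big(S_f(\lambda)\big).
\]
We write
\[
\nabla f(x,y):=f(x,y)-f(x-1,y)-f(x,y-1)+f(x-1,y-1).
\]
We call $f$ {\it resonant} if it extends to a function on $\Z^2$ with the following properties.
\begin{enumerate}
\item[(R1)] For some $t\geq1$, $f$ has period $t$ in each variable, and $t\,(f-f(0,0))=0$.
\item[(R2)] We have $f(-1-a,-1-l)=f(a,l)$ for all $a,l\in\Z$.
\item[(R3)] Up to an additive constant, $f$ is an integer linear combination of translates of $\nabla f$.
\end{enumerate}
In this case the translates of $f$, taken modulo constant functions, generate a finite group $H(f)$.

\begin{theorem}\label{Main}
For every function $f:\N_0^2\to\T$, the following are true.
\begin{enumerate}
\item[\rm(1)] If $f$ is resonant, then there are $\gamma\in\C$, $\theta\in\T$, and $c>0$ such that
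\[
M_f(n)=\gamma\,e(\theta n)+O\big(e^{-c\sqrt n}\big),\qquad |\gamma|=|H(f)|^{-\frac12}.
\]
Moreover, $\theta$ is an integer linear combination of values of $f$.
\item[\rm(2)] If $f$ is not resonant, then $M_f(n)\to0$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant $\gamma$ is an explicit Gauss sum (see Proposition \ref{Gauss}). Theorem \ref{Main} is an analogue for partitions of Hal\'asz's mean value theorem for multiplicative functions \cite{Halasz}. Its conclusion is more rigid, since changing a single value of a resonant function makes the mean value tend to zero. We do not obtain a rate in (2) in this generality.
\end{remark}

\begin{remark}
Suppose that $f$ takes values in $\frac1b\Z/\Z$ and has a period $t$ coprime to $b$. Then $f$ is resonant exactly when the table $(f(a,l))_{0\leq a,l<t}$ is centrally symmetric and all of its row and column sums agree (see Lemma \ref{Magic}).
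\end{remark}

For congruence classes, we obtain the following Dirichlet-type theorem.

\begin{corollary}\label{Dirichlet}
For every $f:\N_0^2\to\Z$ and $b\geq2$, the following are true.
\begin{enumerate}
\item[\rm(1)] For $0\leq r,s<b$, the limit
\[
c_f(r,b;s):=\lim_{n\to\infty}\frac{p_f(r,b;bn+s)}{p(bn+s)}
\]
exists.
\item[\rm(2)] These limits all equal $\frac1b$ if and only if none of the functions $\frac kbf$, $0<k<b$, is resonant.
\item[\rm(3)] If $b$ is prime and $c_f(r,b;s)=0$, then $p_f(r,b;bn+s)=0$ for every $n\geq0$.
\end{enumerate}
\end{corollary}

\begin{example}
The number of cells with $a\equiv l\pmod3$ has the same parity as $n$ for asymptotically three quarters of the partitions of $n$. The number of cells with $a=l$ is equidistributed to every modulus.
\end{example}

For functions of the hook length we can say more. We regard $f:\N\to\Z$ as the function $f(a+l+1)$. For a prime $\ell$, consider the even periodic functions $\Z\to\Z/\ell\Z$ which agree with $f$ modulo $\ell$ on $\{1,\dots,N\}$. Let $\kappa_\ell(f;N)$ be the least dimension of the space spanned by the translates of such a function. We always have $\kappa_\ell(f;N)\leq2N+1$.

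\begin{theorem}\label{Hooks}
For each $b\geq2$ there are $c,C>0$ such that, for all $f:\N\to\Z$, all $r$, and all $n\geq1$,
\[
\left|\frac{p_f(r,b;n)}{p(n)}-\frac1b\right|\leq C\exp\Big(-c\min_{\ell\mid b}\kappa_\ell\big(f;\lfloor\sqrt n\rfloor\big)\Big).
\]
\end{theorem}

The $t$-hooks show that this is best possible apart from the values of the constants (see Section \ref{SecExamples}). For a set $\mathcal A\subseteq\N$, write $p_{\mathcal A}$ for $p_f$ when $f$ is the indicator of $\mathcal A$.

\begin{corollary}\label{Primes}
Suppose that, for some $s$ and $t\geq1$, the set $\mathcal A$ has only finitely many elements $\equiv s\pmod t$, and at least one element $\equiv\pm s\pmod t$. Then for each $b\geq2$ there is a $\delta>0$ such that
\[
p_{\mathcal A}(r,b;n)=\frac{p(n)}b+O\big(p(n)^{1-\delta}\big).
\]
This applies to the primes, the squares, every nonempty finite set, and every class $u\pmod t$ with $t\nmid2u$.
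\end{corollary}

Since Theorem \ref{Main} allows values in $\T$, it also applies to the degrees $d_\lambda=n!/\prod_{c\in\lambda}h(c)$ of the irreducible characters of the symmetric group.

\begin{corollary}\label{Degrees}
If $\chi\not\equiv1$ is a completely multiplicative function with $|\chi|=1$, then
\[
\sum_{\lambda\vdash n}\chi(d_\lambda)=o(p(n)).
\]
In particular, the $d_\lambda$ asymptotically obey Benford's law in every base. Moreover, for each prime $\ell$ and all $b,k\geq1$, the exponent of $\ell$ in $d_\lambda$ and the prime-to-$\ell$ part of $d_\lambda$ are jointly equidistributed in $\Z/b\Z\times(\Z/\ell^k\Z)^\times$.
\end{corollary}

Finally, we return to Hilbert schemes. For a closed subgroup $\mathcal G$ of the torus $(\C^\times)^2$, let $X_n^{\mathcal G}$ be its fixed locus in $(\C^2)^{[n]}$. This smooth variety has no odd homology.

\begin{corollary}\label{Betti}
Suppose that some character $t_1^ut_2^{-v}$ with $u,v\geq1$ is trivial on $\mathcal G$. Then for all $r$ and $b\geq2$, as $n\to\infty$,
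\[
\sum_{j\equiv r\ (\mathrm{mod}\ b)}\dim H_{2j}\big(X_n^{\mathcal G},\Q\big)\sim\frac{p(n)}b.
\]
For every other closed subgroup, the homology of $X_n^{\mathcal G}$ is concentrated in degree $0$.
\end{corollary}

The hypothesis holds for all finite subgroups of the torus. The trivial group and the subtori $\{(z^\alpha,z^\beta)\}$ with $\alpha,\beta\geq1$ are the cases treated in \cite{BCMO}.

In Section \ref{SecPrelim} we show that $S_f$ is a quadratic function of the set of cells, and we arrange almost all partitions of $n$ into Boolean cubes. Section \ref{SecPeriodic} evaluates the mean value in the periodic case. Section \ref{SecInverse} contains the main argument. There we assume that $M_f(n)$ does not tend to zero. Moving single cells shows that the quadratic part of $S_f$ is periodic, and moving the ends of the longest rows and columns does the same for the linear part. Theorem \ref{Hooks} and Corollary \ref{Primes} are proved in Section \ref{SecHooks}, and the other corollaries in Section \ref{SecCor}. Section \ref{SecExamples} gives examples.

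\section{Quadratic structure and local moves}\label{SecPrelim}

Throughout, $\E_n$ denotes the average over the partitions of $n$. Positive constants $c$ may change from line to line. A function on $\Z^2$ is {\it $t$-periodic} if it has period $t$ in each variable.

\subsection{A quadratic formula}
Let $\mathcal C:=\{(u,v)\in\Z^2:uv<0\}$, and define
\[
g_f(u,v):=\nabla f(|v|,|u|)\qquad\text{for }(u,v)\in\mathcal C.
\]
The next lemma is a form of the classical fact that the tangent character of $(\C^2)^{[n]}$ is quadratic in the tautological character \cite[Chapter 5]{Nak}. For $t$-hooks, it corresponds to the quadratic formula for the size of a $t$-core \cite{GKS}.

\begin{lemma}\label{Quadratic}
Let $f:\N_0^2\to\T$, and let $g:\Z^2\to\T$ be any even function extending $g_f$. Then
\begin{equation}\label{quad}
S_f(\lambda)=\sum_{c\in\lambda}\phi(c)+\sum_{\{c,d\}\subseteq\lambda}g(c-d),
\end{equation}
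where the last sum runs over unordered pairs of distinct cells, and
\begin{equation}\label{phi}
\phi(i,j):=f(j,0)+f(0,i)-f(0,0)+g(0,0)-\sum_{u=0}^i\sum_{v=0}^jg(u,v).
\end{equation}
In particular, $\nabla\phi(i,j)=-g(i,j)$ for $i,j\geq1$. If $f$ is defined on $\Z^2$ and satisfies {\rm(R2)}, then \eqref{quad} holds with
\begin{equation}\label{symm}
\phi(i,j)=f(j,-1-i)+f(0,0)-f(0,-1),\qquad g=-\nabla\phi,
\end{equation}
and this $g$ is even.
\end{lemma}

\begin{proof}
Let $c=(i,j)$ and $d=(i',j')$ be addable cells of a partition $\mu$, with $i<i'$ and $j>j'$. The only cell whose hook is affected by both additions is $(i,j')$. In $\mu$ it has arm length $j-j'-1$ and leg length $i'-i-1$. Hence
\[
S_f(\mu\cup\{c,d\})-S_f(\mu\cup\{c\})-S_f(\mu\cup\{d\})+S_f(\mu)=g_f(c-d).
\]
Put $D(\lambda):=S_f(\lambda)-\sum_{\{c,d\}\subseteq\lambda}g(c-d)$. If $c$ is removable from $\lambda$, it follows that $D(\lambda)-D(\lambda\setminus\{c\})$ does not change when another removable cell is deleted from $\lambda$. We may therefore compute this difference on the rectangle with corner $c=(i,j)$. There, removing $c$ decreases $S_f$ by $f(j,0)+f(0,i)-f(0,0)$. This gives \eqref{phi}, and hence \eqref{quad}.

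Under (R2), the function $g(u,v):=\nabla f(v,-u)$ is even and extends $g_f$. The double sum in \eqref{phi} telescopes to $f(j,0)-f(0,-1)-f(j,-1-i)+f(0,i)$, and $g(0,0)=2f(0,0)-2f(0,-1)$. This gives \eqref{symm}.
\end{proof}

\subsection{Work of Fristedt}
Let $m_k=\lambda'_{k-1}-\lambda'_k$ be the number of parts of $\lambda$ equal to $k$, and put $q:=e^{-\pi/\sqrt{6n}}$. We use two facts from \cite[Sections 2 and 4]{Fristedt}.

\begin{theorem}[Fristedt]\label{Fr}
The following are true.
\begin{enumerate}
\item[\rm(1)] Give each partition a probability proportional to $q^{|\lambda|}$. Then the $m_k$ are independent, with $\Pr(m_k=m)=(1-q^k)q^{km}$, and $\Pr(|\lambda|=n)\gg n^{-3/4}$.
\item[\rm(2)] For a uniformly random partition of $n$ and fixed $K$, the variables $\pi km_k/\sqrt{6n}$, $1\leq k\leq K$, converge in distribution to independent exponential variables of mean $1$.
\end{enumerate}
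\end{theorem}

By conjugation, (2) also holds for the {\it gaps} $\lambda_{k-1}-\lambda_k$ in place of the $m_k$.

\subsection{Cubes of partitions}
A {\it staircase} is a finite subset of $\Z^2$ in which the difference of any two distinct points lies in $\mathcal C$. A {\it system of moves} is a staircase divided into ordered pairs $(c_s,c_s^*)$, $1\leq s\leq k$.

\begin{lemma}\label{Cubes}
Fix a system of $k$ moves. There is a $c>0$ such that all but $O(e^{-c\sqrt n}p(n))$ partitions of $n$ fall into disjoint families of the following form. There are a partition $\mu$ and vectors $v_1,\dots,v_\rho$, with $\rho\geq c\sqrt n$, such that the cells $c_s+v_w$ and $c_s^*+v_w$ are distinct and addable to $\mu$. The family consists of the $2^{k\rho}$ partitions obtained by adding exactly one of these two cells for each $(s,w)$.
\end{lemma}

\begin{proof}
Translate the staircase so that it lies in $\N_0^2$, in the columns $1,\dots,W-1$ for some $W$. Choose a partition $\nu$ to which all of its cells are addable. For $\xi\in\{0,1\}^k$, form $\nu(\xi)$ by adding $c_s$ when $\xi_s=1$ and $c_s^*$ when $\xi_s=0$. The columns $0$ and $W$ are unaffected. So the vectors $\mathbf m(\xi)$ of the first $W$ multiplicities of $\nu(\xi)$ are distinct and have the same sum.

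Call $w\geq0$ {\it active} for $\lambda$ if $(m_{wW+1},\dots,m_{wW+W})=\mathbf m(\xi)$ for some $\xi$. Changing $\xi$ in an active block performs the given moves, translated by $(\lambda'_{wW+W}-\nu'_W,\,wW)$. This changes neither $|\lambda|$ nor any column outside $wW+1,\dots,wW+W-1$. The classes under these changes therefore have the stated form, with $\rho$ the number of active blocks.

In the model of Theorem \ref{Fr} (1), the blocks with $\sqrt n\leq wW\leq2\sqrt n$ are active independently, with probabilities bounded below. By Chernoff's bound, $\Pr(\rho<c\sqrt n)\ll e^{-c\sqrt n}$ for small $c$. Conditioning on $|\lambda|=n$ costs a factor $O(n^{3/4})$.
\end{proof}

\subsection{Quadratic exponential sums}
For a matrix $G\in\T^{I\times J}$, define
\[
\Gamma(G):=\E\prod_{j\in J}\cos^2\Big(\pi\sum_{i\in I}\eta_iG_{ij}\Big),
\]
where the $\eta_i$ are independent and equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. The following estimates are standard. They use decoupling, as in Costello, Tao, and Vu \cite{CTV}, and a rank argument of Odlyzko \cite{Odlyzko}.

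\begin{lemma}\label{Decouple}
Let $x_s$, $s\in I\sqcup J$, be independent random bits. Let $P$ be a polynomial of degree at most $2$ in them with coefficients in $\T$, and let $G_{ij}$ be the coefficient of $x_ix_j$ for $i\in I$, $j\in J$.
\begin{enumerate}
\item[\rm(1)] If the bits are uniform, then $|\E\,e(P)|^4\leq\Gamma(G)$.
\item[\rm(2)] Suppose that $c_0\leq\Pr(x_s=1)\leq1-c_0$ with $c_0>0$, and that $G=\frac kbA$ for an integer matrix $A$. Let $\ell$ be a prime dividing the reduced denominator of $\frac kb$, and let $\rho$ be the rank of $A$ modulo $\ell$. Then $|\E\,e(P)|\leq e^{-c\rho}$, where $c>0$ depends only on $b$ and $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_i:=x_i-x_i'$, where $x'$ is an independent copy of $x$. The Cauchy--Schwarz inequality gives
\[
|\E\,e(P)|^2\leq\E_\eta\prod_{j\in J}\big|\E_{x_j}e\big(x_j(\eta G)_j\big)\big|.
\]
For uniform bits the factors are $|\cos\pi(\eta G)_j|$, and a second application proves (1).

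For (2), keep only $\rho$ columns which are independent modulo $\ell$. Let $Z_j$ be the indicator of $(\eta A)_j\equiv0\pmod\ell$. The $j$th factor is at most $1-c_1+c_1Z_j$, where $c_1=c_1(b,c_0)\in(0,1)$. Any $m$ of these congruences determine $m$ of the $\eta_i$ modulo $\ell$ in terms of the others, so they hold with probability at most $(1-c_0)^m$. Expanding the product gives $|\E\,e(P)|^2\leq(1-c_0c_1)^\rho$.
\end{proof}

\section{Proof of Theorem \ref{Main} (1)}\label{SecPeriodic}

In this section we suppose that \eqref{quad} holds with functions $\phi,g:\Z^2\to\T$ such that
\begin{equation}\label{periodic}
\phi\text{ is $t$-periodic},\qquad t\phi=0,\qquad g=-\nabla\phi\text{ is even}.
\end{equation}

\subsection{Reduction to a finite sum}
Let $\Lambda:=(\Z/t\Z)^2$, and let $R:=(\Z/2t\Z)[\Lambda]$ be its group ring. For $N=\sum N_c[c]\in R$, put $\deg N:=\sum N_c$ and $N^*:=\sum N_c[-c]$. Let $\mathfrak a$ be the ideal of elements of degree $0$. It is spanned by the elements $[c]-1$.

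The dual group $\widehat R$ consists of the functions $\psi:\Lambda\to\frac1{2t}\Z/\Z$, with the pairing $\langle\psi,N\rangle:=\sum\psi(c)N_c$. We write $\Const\subseteq\widehat R$ for the constant functions. The ring $R$ acts on $\widehat R$ by convolution, and $\langle X\psi,N\rangle=\langle\psi,X^*N\rangle$. The operator $\nabla$ is the element $(1-[(1,0)])(1-[(0,1)])$ of $\mathfrak a^2$.

Let $N(\lambda):=\sum_{c\in\lambda}[c]\in R$. By \eqref{quad}, we have $S_f(\lambda)=Q(N(\lambda))$, where
\[
Q(N):=\langle\phi,N\rangle+g(0)\sum_{c\in\Lambda}\binom{N_c}2+\sum_{\{c,d\}\subseteq\Lambda}g(c-d)N_cN_d.
\]
This is well defined because $tg=0$. It satisfies
\begin{align}
Q(N+X)&=Q(N)+Q(X)+\langle Xg,N\rangle,\label{Qadd}\\
Q([c]N)&=Q(N)+\langle\phi,[c]N-N\rangle.\label{Qshift}
\end{align}
The form $\langle Xg,N\rangle$ is symmetric in $X$ and $N$.

\begin{lemma}\label{Colors}
Each $N\in R$ of degree $n$ equals $N(\lambda)$ for a proportion $|\mathfrak a|^{-1}+O(e^{-c\sqrt n})$ of the partitions $\lambda\vdash n$.
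\end{lemma}

\begin{proof}
By Fourier inversion, it suffices to show that $\E_n\,e(\langle\psi,N(\lambda)\rangle)\ll e^{-c\sqrt n}$ for nonconstant $\psi\in\widehat R$. Choose a system of moves in which every ordered pair of classes in $\Lambda$ occurs. On a family from Lemma \ref{Cubes}, the function $\langle\psi,N(\lambda)\rangle$ is affine in the bits. Each of the $\rho$ translates of the system contains a bit with nonzero coefficient. So the average over the family has modulus at most $\cos(\frac\pi{2t})^\rho$.
\end{proof}

It follows that
\begin{equation}\label{reduction}
M_f(n)=\mathfrak G(n)+O\big(e^{-c\sqrt n}\big),\qquad \mathfrak G(n):=\frac1{|\mathfrak a|}\sum_{\deg N=n}e(Q(N)).
\end{equation}

\subsection{Evaluating the Gauss sums}
Since $R$ is finite, some power $\eps:=\nabla^k$, with $k$ a positive multiple of $t$, is idempotent. We have $\eps\in\mathfrak a$. We also have $\eps^*=\eps$, because $\nabla^*=[(-1,-1)]\nabla$. Put $\phi':=(1-\eps)\phi$.

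\begin{prop}\label{Gauss}
Assuming \eqref{periodic}, the following are true.
\begin{enumerate}
\item[\rm(1)] If $\phi'$ is constant, then $\mathfrak G(n)=\gamma\,e(\theta n)$, where
\[
\theta:=Q(1-\eps),\qquad\gamma:=\frac1{|\eps R|}\sum_{X\in\eps R}e(Q(X)),\qquad|\gamma|=|Rg|^{-\frac12}.
\]
\item[\rm(2)] If $\phi'$ is not constant, then $\mathfrak G(n)=0$ for all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $(1-\eps)g=-\nabla\phi'=0$. By \eqref{Qadd}, it follows that $Q(N)=Q(\eps N)+Q((1-\eps)N)$, and that the last term is additive in $N$. By \eqref{Qshift}, its value at $N=[c]$ is $\theta+\phi'(c)-\phi'(0)=\theta$. So it equals $\theta\deg N$. Since $\eps R\subseteq\mathfrak a$, the element $\eps N$ is uniform in $\eps R$ when $N$ is uniform of degree $n$. This gives $\mathfrak G(n)=\gamma\,e(\theta n)$.

Consider the ideal $K_0:=\{X\in\eps R:Xg=0\}$. By \eqref{Qadd} and orthogonality,
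\[
|\gamma|^2=\frac1{|\eps R|}\sum_{X\in K_0}e(Q(X)).
\]
Since $\eps\phi=-\nabla^{k-1}g$, each $X\in K_0$ satisfies
\[
\langle\phi,X\rangle=\langle\eps\phi,X\rangle=-\langle Xg,\nabla^{k-1}\rangle=0.
\]
Thus $Q$ is additive and translation invariant on $K_0$. It therefore vanishes on $\mathfrak aK_0\supseteq\eps K_0=K_0$. Hence $|\gamma|^2=|K_0|/|\eps R|=1/|Rg|$.

(2) Suppose that $\mathfrak G(n)\neq0$. Let $K:=\{X\in\mathfrak a:Xg\in\Const\}$, and for $X\in K$ let $\beta(X)$ be the value of $Xg$. Substituting $N+X$ for $N$ multiplies $\mathfrak G(n)$ by $e(Q(X)+n\beta(X))$. Therefore
\begin{equation}\label{radical}
Q(X)+n\beta(X)=0\qquad\text{for all }X\in K.
\end{equation}
Comparing \eqref{radical} for $X$ and $[c]X$, and using \eqref{Qshift}, we see that $\mathfrak a\phi$ annihilates $K$. Now $K$ is the annihilator of $\Const+\mathfrak ag$. Duality for finite abelian groups gives
\[
\mathfrak a\phi\subseteq\Const+\mathfrak ag=\Const+\nabla\mathfrak a\phi.
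\]
Iterating, we obtain $\mathfrak a\phi\subseteq\Const+\eps\mathfrak a\phi$, and so $\mathfrak a\phi'\subseteq\Const$. As $\nabla\in\mathfrak a^2$, this gives $\nabla\phi'=0$, that is, $(1-\eps)g=0$. Hence $X:=([c]-1)(1-\eps)$ lies in $K$ and has $\beta(X)=0$. Equations \eqref{radical}, \eqref{Qadd}, and \eqref{Qshift} now give
\[
0=Q(X)=Q([c](1-\eps))-Q(1-\eps)=\phi'(c)-\phi'(0).
\]
So $\phi'$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (1)]
Subtracting $f(0,0)$ from $f$ multiplies $M_f(n)$ by $e(-nf(0,0))$, so we may assume that $tf=0$. Then the functions in \eqref{symm} satisfy \eqref{periodic}. By (R3), we have $\phi\equiv Y\nabla\phi$ modulo constants for some $Y\in R$. Hence $\phi\equiv Y^k\eps\phi$, and $\phi'$ is constant.

The group $Rg=R\eps\phi$ contains no nonzero constant, since $\eps$ fixes it pointwise and kills constants. So it is isomorphic to the group generated by the translates of $\phi$ modulo constants, and hence to $H(f)$. The result follows from \eqref{reduction} and Proposition \ref{Gauss} (1).
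\end{proof}

\section{Proof of Theorem \ref{Main} (2)}\label{SecInverse}

\subsection{The quadratic part}

\begin{prop}\label{InverseQuad}
Suppose that $\delta:=\limsup|M_f(n)|>0$. Then, for some $t\geq1$, the function $g_f$ extends to an even $t$-periodic function $g:\Z^2\to\T$ with $t(g-g(0))=0$.
\end{prop}

\begin{proof}
Take any system of moves, and divide its index set into a set $I$ of {\it row moves} and a set $J$ of {\it column moves}. On a family from Lemma \ref{Cubes}, freeze the bits in all but one translate of the system. By \eqref{quad}, $S_f$ is quadratic in the remaining bits, with cross coefficients
\begin{equation}\label{cross}
G_{ij}=g_f(c_j-c_i)-g_f(c_j-c_i^*)-g_f(c_j^*-c_i)+g_f(c_j^*-c_i^*).
\end{equation}
Lemma \ref{Decouple} (1) gives $|M_f(n)|\leq\Gamma(G)^{1/4}+o(1)$. Thus, for every system of moves,
\begin{equation}\label{lower}
\Gamma(G)\geq\delta^4.
\end{equation}

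We apply this to configurations whose pieces are far apart. Put $w:=(-1,1)$. By compactness and a diagonal argument, there are integers $k_1<k_2<\cdots$ such that
\[
g_1(x):=\lim_{s\to\infty}g_f(x+k_sw)\qquad\text{and}\qquad g(x):=\lim_{s\to\infty}g_1(x-k_sw)
\]
exist for all $x\in\Z^2$. This is the double limit used by Bochner \cite{Bochner} to define almost automorphic functions.

Consider finitely many distinct {\it labelled points} $x^{(m)}$, with $x\in\Z^2$ and $m\in\N$, such that the points with any one label form a staircase. Define their symmetric {\it interaction} by
\[
\big[x^{(m)},y^{(m')}\big]:=\begin{cases}g(y-x)&\text{if }m<m',\\ g_f(y-x)&\text{if }m=m'.\end{cases}
\]
Place $x^{(m)}$ at $x+k_{s_m}w$. If $s_1<s_2<\cdots$ are sufficiently separated, we obtain a staircase. Now let the $s_m$ tend to infinity one at a time, starting with the largest label. The values of $g_f$ converge to the interactions. Since $\Gamma$ is continuous, \eqref{lower} holds for disjoint pairs of labelled points, with interactions in place of $g_f$ in \eqref{cross}.

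We first show that $g$ extends $g_f$. Fix $x\in\mathcal C$. For $1\leq m\leq k$, take the row move $(0^{(3m)},0^{(3m+1)})$ and the column move $(x^{(3m+1)},x^{(3m+2)})$. The resulting matrix is diagonal, with all diagonal entries equal to $\beta:=g(x)-g_f(x)$. By \eqref{lower},
\[
\left(\frac{1+\cos^2\pi\beta}2\right)^k\geq\delta^4
\]
for every $k$. So $\beta=0$.

Next, let $H_0$ be the group generated by the functions $y\mapsto g(y-x)-g(y)$, $x\in\Z^2$, modulo constants. We claim that $|H_0|\leq\delta^{-4}$. Fix finite sets $X,Y\subset\Z^2$. Take $k$ copies of the row move $(x,0)$ for each $x\in X$, and $k'$ copies of the column move $(y,0)$ for each $y\in Y$. Give all of the points different labels, with the smaller labels on the row moves. The row belonging to $x$ consists of $k'$ copies of
\[
G_x:=\big(g(y-x)-g(y)-g(-x)+g(0)\big)_{y\in Y}.
\]
Let $K\subseteq\T^Y$ be the group generated by the $G_x$, with the discrete topology. As $k'\to\infty$, the quantity $\Gamma(G)$ tends to the probability that the random combination of the rows is zero. This probability is
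\[
\int_{\widehat K}\ \prod_{x\in X}\left|\frac{1+\chi(G_x)}2\right|^{2k}d\chi.
\]
As $k\to\infty$, it tends to the Haar measure of the trivial character, which is $1/|K|$, or $0$ if $K$ is infinite. So $|K|\leq\delta^{-4}$. Since $X$ and $Y$ are arbitrary, the claim follows.

Modulo constants, the translates of $g$ lie in one coset of $H_0$, so there are finitely many of them. Hence there are $t_1\geq1$ and a homomorphism $\sigma:\Z^2\to\T$ with $g(y+t_1x)=g(y)+\sigma(x)$. For $x\in\mathcal C$ we have $g(t_1x)=g(-t_1x)$, and so $2\sigma(x)=0$. As $\mathcal C$ generates $\Z^2$, the function $g$ is $2t_1$-periodic. It is even because $\mathcal C$ meets every residue class.

Finally, for each $x$ the function $y\mapsto|H_0|(g(y+x)-g(y))$ is constant. Summing over $y=0,x,\dots,(2t_1-1)x$ shows that this constant is killed by $2t_1$. We may therefore take $t:=2t_1|H_0|$.
\end{proof}

\subsection{The linear part}
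Proposition \ref{InverseQuad} says nothing about the terms $f(j,0)$ and $f(0,i)$ in \eqref{phi}, which are still arbitrary. The next result controls them.

\begin{prop}\label{InverseLin}
Let $\phi:\N_0^2\to\T$, and suppose that $\nabla\phi$ agrees on $\N^2$ with a $t$-periodic function. Put $U(\lambda):=e(\sum_{c\in\lambda}\phi(c))$. If $\limsup|\E_nU|>0$, then $\phi$ is constant.
\end{prop}

\begin{proof}
We have $U(\lambda)=\prod_iu_i(\lambda_i)$, where $u_i(x):=e(\sum_{0\leq j<x}\phi(i,j))$. Put $v_i:=u_{i+1}/u_i$. Call $i$ a {\it jump} if the functions $\phi(i,\cdot)$ and $\phi(i+1,\cdot)$ differ.

There is a $\kappa\in(0,1)$, independent of $i$, with the following property. For each jump $i$, every sufficiently long interval $X\subset\N_0$ satisfies
\begin{equation}\label{oscillation}
\Big|\sum_{x\in X}v_i(x)\Big|\leq(1-\kappa)|X|.
\end{equation}
The required length may depend on $i$. To see this, note that
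\[
v_i(x+1)v_i(x-1)v_i(x)^{-2}=e(\nabla\phi(i+1,x)).
\]
If the right side is always $1$, then $v_i(x)=e(\beta x)$ with $\beta\neq0$, and \eqref{oscillation} is clear. Otherwise it differs from $1$ on a class modulo $t$. Since $\nabla\phi$ takes finitely many values, $|v_i(x-1)+v_i(x)+v_i(x+1)|$ is bounded away from $3$ on that class, uniformly in $i$. This again gives \eqref{oscillation}.

We now show that there are only finitely many jumps. If not, choose jumps $1\leq i_1<\dots<i_K$ at mutual distances at least $5$. To each chosen jump $i$, attach the {\it block} of rows $i,\dots,i+3$. Condition on all rows outside the blocks, and on the total length of each block. The blocks are then independent. The block at $i$ is uniform on
\[
\mathcal P:=\big\{(x_0,x_1,x_2,x_3)\in\Z^4:\ \lambda_{i-1}\geq x_0\geq x_1\geq x_2\geq x_3\geq\lambda_{i+4},\ \ x_0+x_1+x_2+x_3=\sigma\big\},
\]
where $\sigma$ is its total length. With $W:=\lambda_{i-1}-\lambda_{i+4}$, we have $|\mathcal P|\leq(W+1)^3$. Let $\beta_i$ be the average over $\mathcal P$ of $V(x_0,\dots,x_3):=\prod_{m=0}^3u_{i+m}(x_m)$. Then
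\begin{equation}\label{blocks}
|\E_nU|\leq\E_n|\beta_{i_1}\cdots\beta_{i_K}|.
\end{equation}

Call the block {\it good} if the five gaps $\lambda_{k-1}-\lambda_k$, $i\leq k\leq i+4$, all lie in $[Y,2Y]$, where $Y:=\sqrt{6n}/(\pi i)$. By Theorem \ref{Fr} (2), the blocks are good independently in the limit. The limiting probabilities are bounded below by an absolute constant $p_0>0$, because $1\leq k/i\leq5$. For a good block we have $5Y\leq W\leq10Y$. Moreover, $\sigma/4$ is at distance at least $\frac52Y\geq W/4$ from both $\lambda_{i-1}$ and $\lambda_{i+4}$.

For a good block and large $n$, put $d:=\lfloor W/100\rfloor$ and $z:=\lfloor\sigma/4\rfloor$. For integers
\[
x\in[z+3d,z+4d),\qquad y\in[z+2d,z+3d),\qquad s\in[2z+4d,2z+5d),
\]
consider the points
\[
A:=(x,\ y,\ s-x,\ \sigma-s-y),\qquad B:=(y+2d,\ x,\ s-x,\ \sigma-s-y-2d).
\]
Their coordinates decrease and lie within $10d+1$ of $\sigma/4$, so they belong to $\mathcal P$. These $2d^3$ points are distinct. We have
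\[
V(B)=\omega(y,s)\,v_i(x)\,V(A),
\]
where $|\omega(y,s)|=1$ and $\omega$ does not depend on $x$. By the Cauchy--Schwarz inequality and \eqref{oscillation},
\[
\sum_x|V(A)+V(B)|=\sum_x|1+\omega(y,s)v_i(x)|\leq d\sqrt{4-2\kappa}.
\]
It follows that
\[
|\beta_i|\leq1-\frac{(2-\sqrt{4-2\kappa})\,d^3}{(W+1)^3}\leq1-\kappa',
\]
where $\kappa'>0$ depends only on $\kappa$. By \eqref{blocks}, we obtain $\limsup|\E_nU|\leq(1-p_0\kappa')^K$. This is a contradiction for large $K$.

So there are finitely many jumps. By conjugation, the same holds for columns. Thus, for some $j_0$, the value $\phi(i,j)$ is independent of $i$ for $i\geq j_0$, and independent of $j$ for $j\geq j_0$.

Fix $i\neq i'$, and move one cell from the end of row $i'$ to the end of row $i$. By Theorem \ref{Fr} (2), this is an injection defined on all but $o(p(n))$ partitions of $n$, and we may assume that both rows are longer than $j_0$. Therefore
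\[
\E_nU=e\big(\phi(i,j_0)-\phi(i',j_0)\big)\,\E_nU+o(1),
\]
which forces $\phi(i,j_0)=\phi(i',j_0)$. Hence $\phi$ is constant on $\{j\geq j_0\}$, and likewise on $\{i\geq j_0\}$. The periodic function $\nabla\phi$ must then vanish identically. Together these facts show that $\phi$ is constant.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{Main} (2)]
Suppose that $\limsup|M_f(n)|>0$. We show that $f$ is resonant. Take $g$ and $t$ from Proposition \ref{InverseQuad}, and $\phi$ from \eqref{phi}. For $\lambda\vdash n$,
\[
S_f(\lambda)=\sum_{c\in\lambda}\phi(c)+\binom n2g(0)+\sum_{\{c,d\}\subseteq\lambda}\big(g(c-d)-g(0)\big).
\]
The last sum depends only on $N(\lambda)$ modulo $t$. So its exponential is a fixed finite linear combination of the functions $e(\sum_{c\in\lambda}\psi(c))$, where $\psi$ is $t$-periodic and $t\psi=0$. For at least one such $\psi$, the function $\phi+\psi$ satisfies the hypotheses of Proposition \ref{InverseLin}, and is therefore constant.

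Subtracting this constant from $f$, we may assume that $\phi=-\psi$. Extend $\phi$ periodically. Since $g=-\nabla\phi$ on $\N^2$, the same holds on $\Z^2$, and so \eqref{periodic} is satisfied. By \eqref{reduction} and Proposition \ref{Gauss} (2), the function $\phi$ differs by a constant from $\phi_1:=\eps\phi$.

Put $\phi_2(i,j):=\phi_1(-1-i,-1-j)$. Since $\eps^*=\eps$, we have $\eps\phi_2=\phi_2$. Since $g$ is even,
\[
\nabla\phi_2(i,j)=\nabla\phi_1(-i,-j)=\nabla\phi_1(i,j).
\]
Applying $\nabla^{k-1}$, where $\eps=\nabla^k$, gives $\phi_2=\phi_1$. Hence $f_1(a,l):=\phi_1(-1-l,a)$ satisfies (R2). It clearly satisfies (R1), and it satisfies (R3) because $\phi_1=\nabla^k\phi_1$.

By \eqref{symm}, the statistics $S_f$ and $S_{f_1}$ have the same quadratic part, and their linear parts differ by a constant $\beta$. Thus $S_{f-f_1-\beta}=0$. Evaluating on rectangles shows that all of the sums $\sum_{0\leq a\leq j}\sum_{0\leq l\leq i}(f-f_1-\beta)(a,l)$ vanish. So $f=f_1+\beta$, and $f$ is resonant.
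\end{proof}

\section{Proof of Theorem \ref{Hooks} and Corollary \ref{Primes}}\label{SecHooks}

\subsection{Ranks of Toeplitz matrices}
We use the following observation repeatedly. Let $\mathcal V$ be a translation invariant space of functions $\Z\to\Z/\ell\Z$, of dimension at most $\kappa$. If a member of $\mathcal V$ vanishes at $\kappa$ consecutive terms of an arithmetic progression, then it vanishes on the whole progression. This follows from the Cayley--Hamilton theorem, since translations act invertibly on $\mathcal V$.

\begin{lemma}\label{Toeplitz}
Let $N\geq1$. There are disjoint sets $I,J\subseteq[-2N,2N]\cap\Z$ such that the matrix $(f(|i-j|))_{i\in I,j\in J}$ has rank at least $\kappa_\ell(f;N)/75$ modulo $\ell$.
\end{lemma}

\begin{proof}
We work modulo $\ell$, with indices in $[-2N,2N]$. Put $A_{ij}:=f(|i-j|)$ for $i\neq j$. Choose a nonsingular submatrix $A_{IJ}$, with $I$ and $J$ disjoint, of the largest possible size $\rho$. By maximality,
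\[
A_{ij}=A_{iJ}A_{IJ}^{-1}A_{Ij}
\]
for distinct $i,j\notin I\cup J$. Define $A_{ii}$ by the same formula for $i\notin I\cup J$, and as $0$ otherwise. Then $A$ has rank at most $5\rho$.

For each $s>0$, the matrix $(A_{i+s,j+s}-A_{ij})$ is diagonal and has rank at most $10\rho$. So at most $20\rho(4N+1)$ ordered pairs $(i,j)$ have $A_{ii}\neq A_{jj}$. Hence all but at most $20\rho$ diagonal entries share one value. Call this value $F(0)$, and put $F(i):=f(|i|)$ for $i\neq0$. The matrix $(F(i-j))$ has rank at most $\rho':=25\rho$.

If $\rho'>N$, then $\kappa_\ell(f;N)\leq2N+1\leq3\rho'$. Otherwise, take a linear dependence among the columns $0,\dots,\rho'$. It shows that $F$ satisfies a recurrence of order at most $\rho'$, with nonzero extreme coefficients, on an interval containing $[-N,N]$. On that interval $F$ agrees with a periodic solution $\widetilde F$, whose translates span a space of dimension at most $\rho'$. The function $\widetilde F(i)-\widetilde F(-i)$ vanishes at $2N+1>2\rho'$ consecutive integers, so it is zero. Thus $\widetilde F$ is even, and $\kappa_\ell(f;N)\leq\rho'$.
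\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{Hooks}]
Fix $0<k<b$, and a prime $\ell$ dividing the reduced denominator of $\frac kb$. Put $N:=\lfloor\sqrt n\rfloor$ and $\kappa:=\kappa_\ell(f;N)$. By orthogonality, it suffices to prove that $M_{kf/b}(n)\ll e^{-c\kappa}$. All constants in this proof depend only on $b$.

Encode $\lambda$ by its boundary word $(x_i)_{i\in\Z}$, where $x_i=1$ if $i=\lambda_m-m-1$ for some $m\geq0$, and $x_i=0$ otherwise. Hooks correspond to pairs $i<j$ with $x_i=0$ and $x_j=1$, and so
\begin{equation}\label{word}
S_f=\sum_{i<j}f(j-i)(1-x_i)x_j.
\end{equation}
For any word which is eventually $1$ on the left and $0$ on the right, put
\[
Z:=\sum_{i\geq0}x_i-\sum_{i<0}(1-x_i),\qquad E:=\sum_{i\geq0}\left(i+\tfrac12\right)x_i+\sum_{i<0}\left|i+\tfrac12\right|(1-x_i).
\]
Such a word is the translate by $Z$ of the word of a unique $\lambda$, and $E=|\lambda|+Z^2/2$.

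Give each word a probability proportional to $q^E$. The bits are then independent, and those with $|i|\leq2N$ have probabilities bounded away from $0$ and $1$. The variables $Z$ and $\lambda$ are independent, and $\Pr(Z=0)\gg n^{-1/4}$. By Theorem \ref{Fr} (1), the event $\{Z=0,\ E=n\}$ has probability $\gg1/n$. Conditioning on it gives a uniform partition of $n$.

Detecting this event with additive characters, we obtain
\[
|M_{kf/b}(n)|\ll n\sup_{\alpha,\beta\in\R}\left|\E\,e\left(\tfrac kbS_f+\alpha Z+\beta E\right)\right|.
\]
Freeze the bits outside the sets $I$ and $J$ of Lemma \ref{Toeplitz}. Since $Z$ and $E$ are affine in the bits, \eqref{word} and Lemma \ref{Decouple} (2) give $M_{kf/b}(n)\ll ne^{-c\kappa}$. This proves the theorem when $\kappa\geq C_1\log n$, for a suitable constant $C_1$.

It remains to treat $7\leq\kappa<C_1\log n$, where we use moves which preserve the size. Let $\widetilde f$ be a function attaining the minimum in the definition of $\kappa$. With $(\epsilon_0,\dots,\epsilon_3):=(1,-1,-1,1)$, put
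\[
F(m):=\sum_{0\leq s,s'\leq3}\epsilon_s\epsilon_{s'}\widetilde f(m+s-s').
\]
This function is even. It arises from $\widetilde f$ by a difference operator of order $6$, so the span $\mathcal V$ of its translates satisfies $\kappa-6\leq\dim\mathcal V\leq\kappa$.

Take $2w$ disjoint intervals of $\kappa+3$ integers in $[1,N]$, where $w:=\lfloor N/(2\kappa+6)\rfloor$. In each interval, mark one of the first $\kappa$ positions uniformly at random, independently of everything else. Call a marked position $i$ {\it active} if $x_ix_{i+1}x_{i+2}x_{i+3}$ is $1001$ or $0110$. Let $I$ and $J$ be the sets of active positions in the first $w$ and the last $w$ intervals.

Fix a nonzero member of $\mathcal V$. In the model with independent bits, each interval independently contains an active position at which this function is nonzero, with probability at least $c/\kappa$. Therefore, for a uniform partition of $n$, the probability that some nonzero member of $\mathcal V$ vanishes on $I$ or on $J$ is
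\[
\ll n\ell^\kappa(1-c/\kappa)^w\ll e^{-n^{1/3}}\ll e^{-\kappa}.
\]
Outside this event, restriction to $I$ and restriction to $J$ are both injective on $\mathcal V$. Since $F$ is even, restricting the matrix $(F(i-j))_{i,j\in\Z}$ to the rows $I$ and the columns $J$ then preserves its rank, which is $\dim\mathcal V$.

Exchanging $1001$ and $0110$ preserves $Z$ and $E$. For fixed marks, these exchanges divide the partitions of $n$ into Boolean cubes, on each of which $I$ and $J$ are constant. By \eqref{word}, the cross coefficients of $S_f$ on a cube are congruent to $-F(i-j)$ modulo $\ell$. Lemma \ref{Decouple} (2) bounds the average over each cube outside the exceptional event by $e^{-c(\kappa-6)}$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Primes}]
Let $N$ be large. An even function which agrees with the indicator $f$ of $\mathcal A$ on $[1,N]$ is nonzero somewhere on the class $s\pmod t$. It vanishes at $N/t-O(1)$ consecutive terms of that class. So $\kappa_\ell(f;N)\geq N/t-O(1)$ for every $\ell$. The estimate follows from Theorem \ref{Hooks}, since $\log p(n)\ll\sqrt n$. For the listed sets, take $(s,t)=(0,2)$, $(3,4)$, $(0,1)$, and $(-u,t)$, respectively.
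\end{proof}

\section{Proof of Corollaries \ref{Dirichlet}, \ref{Degrees}, and \ref{Betti}}\label{SecCor}

\begin{proof}[Proof of Corollary \ref{Dirichlet}]
Orthogonality gives
\[
\frac{p_f(r,b;n)}{p(n)}=\frac1b\sum_{k=0}^{b-1}e\left(-\frac{kr}b\right)M_{kf/b}(n).
\]
By Theorem \ref{Main}, we have $M_{kf/b}(n)=\gamma_ke(\theta_kn)+o(1)$ with $b\theta_k=0$. Moreover, $\gamma_k\neq0$ exactly when $\frac kbf$ is resonant. This proves (1) and (2).

In (3), some $\frac kbf$ with $0<k<b$ must be resonant. Choose $t$ in (R1) to be divisible by $b$. Since $b$ is prime, \eqref{symm} shows that $S_f(\lambda)$ modulo $b$ is a function of $N(\lambda)$. Suppose that a partition $\mu$ with $|\mu|\equiv s\pmod b$ has $S_f(\mu)\equiv r\pmod b$. By Lemma \ref{Colors}, a positive proportion of the partitions of each large $n\equiv|\mu|\pmod{2t}$ satisfy $N(\lambda)=N(\mu)$. So $c_f(r,b;s)>0$.
\end{proof}

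\begin{proof}[Proof of Corollary \ref{Degrees}]
Write $\overline{\chi(h)}=e(f(h))$. The sum in question equals $\chi(n!)\,p(n)M_f(n)$. If $f$ were resonant, then $\chi$ would have a period $t$. We would then have $\chi(t)\chi(h)=\chi(th)=\chi(t)$ for all $h$, and so $\chi\equiv1$. Hence Theorem \ref{Main} (2) applies.

Benford's law in base $B$ follows from Weyl's criterion, with $\chi(m)=e(j\log_Bm)$ for $j\neq0$. For the last assertion, let $\chi$ run over the nontrivial characters of $\Z/b\Z\times(\Z/\ell^k\Z)^\times$, which is a quotient of $\Q_{>0}^\times$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Betti}]
We recall the standard cell decomposition (see \cite{ES}, \cite[Chapter 5]{Nak}, and, for finite groups, \cite{BZ}). The torus fixed points of $(\C^2)^{[n]}$ are indexed by $\lambda\vdash n$, and the tangent space at $\lambda$ has character
\begin{equation}\label{tangent}
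\sum_{c\in\lambda}\left(t_1^{l+1}t_2^{-a}+t_1^{-l}t_2^{a+1}\right).
\end{equation}
The tangent space of $X_n^{\mathcal G}$ is the $\mathcal G$-invariant part. Under $z\mapsto(z,z^{n+1})$, every point has a limit as $z\to0$, and the attracting sets form an affine paving \cite{BB}. By Poincar\'e duality, $\lambda$ contributes one generator to $H_{2j}$, where $j$ counts the invariant weights that are negative on this subgroup. Thus $j=S_f(\lambda)$, where $f(a,l)=1$ if $a\geq1$ and $t_1^{l+1}t_2^{-a}$ is trivial on $\mathcal G$, and $f(a,l)=0$ otherwise.

If the hypothesis fails, then $f=0$. If it holds, then $f(tv,tu-1)=1$ and $f(0,tu-1)=0$ for every $t\geq1$. So no $\frac kbf$ with $0<k<b$ is periodic, and Corollary \ref{Dirichlet} (2) applies.
\end{proof}

\section{Examples}\label{SecExamples}

We begin with the criterion mentioned in the introduction.

\begin{lemma}\label{Magic}
Let $f:\Z^2\to\frac1b\Z/\Z$ be $t$-periodic, where $\gcd(b,t)=1$. Then {\rm(R3)} holds if and only if all row and column sums of the table $(f(a,l))_{0\leq a,l<t}$ agree.
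\end{lemma}

\begin{proof}
Translates of $\nabla f$ have vanishing row and column sums, which gives one direction. For the converse, we may subtract a constant and assume that these sums vanish for $f$, since $t$ is invertible modulo $b$. A table killed by $\nabla$ is a function of $a$ plus a function of $l$. If its row and column sums vanish, then it is zero. So $\nabla$ permutes the finite set of tables with vanishing sums, and $f=\nabla^kf$ for some $k\geq1$.
\end{proof}

\begin{example}
Let $f:=\frac kb1_{t\mid h}$, and let $b'$ be the reduced denominator of $\frac kb$. The translates of $f$ generate all $t$-periodic functions of $h$ with values in $\frac1{b'}\Z/\Z$. If $\gcd(b',t)=1$, then $f$ is resonant by Lemma \ref{Magic}, and
\[
\lim_{n\to\infty}|M_f(n)|=(b')^{-\frac{t-1}2}.
\]
This agrees with the biases found in \cite{CP,BCMO}. For the indicator of $t\mid h$ we have $\kappa_\ell=t$ when $N$ is large, so the exponent in Theorem \ref{Hooks} has the correct order.

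Now suppose that a prime $\ell$ divides both $b'$ and $t$. Then $\nabla$ kills the nonconstant function $h/\ell$. So $\nabla$ is not surjective on the span of the translates of $f$ modulo constants, and (R3) fails. We conclude, for arbitrary $b\geq2$, that the number of $t$-hooks is equidistributed modulo $b$ if and only if every prime factor of $b$ divides $t$.
\end{example}

\begin{example}
Let $S(\lambda)$ count the cells with $a\equiv l\pmod3$, and let $N_r$ count the cells $(i,j)$ with $i+j\equiv r\pmod3$. Formula \eqref{symm} gives
\[
S(\lambda)\equiv N_0+N_1+N_0N_1+N_0N_2+N_1N_2\equiv n+(N_0+n)(N_1+n)\pmod2.
\]
By Lemma \ref{Colors}, the pair $(N_0,N_1)$ is equidistributed modulo $2$. Hence $S(\lambda)\equiv n\pmod2$ for a proportion $\frac34+O(e^{-c\sqrt n})$ of the partitions of $n$. The indicator of $a=l$ is not periodic, and so the number of cells with $a=l$ is equidistributed.
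\end{example}

\begin{example}
Let $\mathcal G:=\{(\zeta,\zeta^w):\zeta^t=1\}$, where $\gcd(w,t)=1$. By \eqref{tangent}, the dimension of $X_n^{\mathcal G}$ at $\lambda$ is $S_f(\lambda)$, where
\[
f(a,l):=1_{t\mid l+1-wa}+1_{t\mid w(a+1)-l}.
\]
The reflection in (R2) exchanges the two terms, and every row and column sum is $2$. So this dimension fails to be equidistributed modulo every $b\geq2$ coprime to $t$, although the even Betti numbers of $X_n^{\mathcal G}$ are equidistributed by Corollary \ref{Betti}. For $w=-1$ the dimension is twice the number of $t$-hooks. The two behaviors observed in \cite{BCMO} therefore occur together on each of these varieties.
\end{example}

\end{document}
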